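\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathsf T}
\newcommand{\V}{\mathsf V}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\cc}{\mathsf c}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Dwork congruences for $T^*(G/P)$]{Dwork congruences for the vertex functions of $T^*(G/P)$ via shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

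\begin{abstract}
We prove Dwork-type congruences for the vertex function of $T^*(G/P)$, defined by the quantum differential equation. They hold in every Lie type, for every parabolic subgroup $P$, every prime $p$ and every $p$-adic integer value of the cotangent weight. They persist with cohomological insertions, with nonzero torus parameters in an explicit range, and after $q$-deformation. All of them follow from a factorization of the $q$-deformed solution at roots of unity.
\end{abstract}

\maketitle

\noindent{\small{\it Key words\/}: Vertex functions; Dwork-type congruences; Macdonald polynomials; shift operators.}

\section{Introduction}

\subsection{}
The vertex function of a Nakajima variety is a generating series for counts of rational curves \cite{Oko17}, and it solves the quantum differential equation of the variety. For $T^*\PP^1$ with zero torus parameters it is ${}_2F_1(\omega,\omega;1;z)$, where $\omega$ is the weight of the cotangent fibers. The $p$-adic theory of this series goes back to Dwork \cite{Dwo69}.

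Smirnov and Varchenko \cite{SV23} found polynomial approximations $T_s$ to the vertex function of $T^*\Gr(k,n)$ and proved
\begin{equation}\label{SV}
T_{s+1}(z)/T_s(z^p)\equiv T_s(z)/T_{s-1}(z^p)\pmod{p^s}.
\end{equation}
They assume that the torus parameters vanish, that $0<\omega=a/b\le 1/2$, and that $p\equiv1\pmod b$ is odd. Under the same assumptions Kartik and Smirnov \cite{KaS25} gave a $q$-analog of \eqref{SV}. Koroteev \cite{Kor26a} extended \eqref{SV} to complete flags in $\mathbb C^n$, again for zero torus parameters, $0<\omega\le1/2$ and odd $p$. All three proofs extract coefficients from a mirror integrand that is specific to type $A$. Koroteev also studies a second family of approximations, the vertex functions at negative integer $\omega$, for which he does not assert Dwork congruences.

\subsection{}
We work with this second family on an arbitrary flag variety $G/P$. Let $\V(z;\omega)$ be the holomorphic solution of the quantum differential equation of $T^*(G/P)$ defined in Section \ref{s:vertex}, with zero torus parameters. For $\omega\in\Z_p$ let $N[s]\in[0,p^s)$ be the residue of $-\omega$ modulo $p^s$, and put
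$$
\omega'=(\omega+N[1])/p,\qquad \T_{\omega,s}(z)=\V(z;-N[s]).
$$

\begin{thm}[Theorem \ref{main}, Corollary \ref{limit}]\label{intro1}
For every $G/P$, every prime $p$, every $\omega\in\Z_p$ and every $s\ge1$, we have $\V(z;\omega)\in\Z_p[[z]]$, $\T_{\omega,s}\in\Z[[z]]$, and
$$
\frac{\V(z;\omega)}{\V(z^p;\omega')}\equiv
\frac{\T_{\omega,s+1}(z)}{\T_{\omega',s}(z^p)}\equiv
\frac{\T_{\omega,s}(z)}{\T_{\omega',s-1}(z^p)}\pmod{p^s}.
$$
\end{thm}

The $\T_{\omega,s}$ are polynomials up to an explicit normalizing factor. For Grassmannians and complete flags no factor is needed.

For Grassmannians $\V$ is exactly the series of \cite{SV23}, by Proposition \ref{grass}. In the setting of that paper $\omega'=\omega$ and $N[s]=(p^s-1)\omega$, so Theorem \ref{intro1} takes the form \eqref{SV}. For $k>1$ our polynomials need not equal the $T_s$. However, the quotients formed from the two families agree modulo $p^s$, because both are congruent to $\V(z)/\V(z^p)$.

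\subsection{}
We can also turn on the torus parameters $u$ and insert a cohomology class.

\begin{thm}[Theorems \ref{qmain} and \ref{main}]
Let $(u,-\omega)=\sum_{i\ge0}(u_i,N_i)\,p^i$, where $u_i$ are cocharacters and $N_i$ are integers with
$$
0\le\la\alpha,u_i\ra\le N_i\le p-1-\la\alpha,u_i\ra\qquad\text{for all positive roots }\alpha .
$$
Then the vertex function with parameters $(u,\omega)$ and any integral insertion is $p$-integral and satisfies the Dwork congruences. Its $q$-deformation satisfies them modulo $[p^s]_q=(q^{p^s}-1)/(q-1)$.
\end{thm}

For $u=0$ the inequalities impose no condition. Section \ref{s:sharp} shows that the modulus $p^s$ cannot be raised, and that the congruences fail for general Nakajima varieties.

\subsection{}
The proof uses no integral representation. We deform the equation to Cherednik's affine $q$KZ equation \cite{Che05} and show that the solution factors when $q$ is a root of unity of any order $r$ (Theorem \ref{lucas}). If the parameters are divisible by $r$, this is a direct limit computation. All other parameters are reached by shift operators, whose poles we locate by comparing two formulas with coprime denominators.

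The passage from identities at roots of unity to congruences is the method of \cite{KaS25}. Shift operators in the coupling are due to Opdam \cite{Opd89} and, in the $q$-case, to Cherednik. Etingof and Varchenko \cite{EV24} used periodicity in the parameters to study $p$-curvature. Related equations at roots of unity are studied in \cite{KoS24,Kor26b,Var26}.

\section{Vertex functions of $T^*(G/P)$}\label{s:vertex}

\subsection{}
Let $G$ be a connected complex reductive group whose derived group is simple and simply connected, for instance $GL_n$. Let $A$ be a maximal torus, $\Lambda$ and $\Lambda^\vee$ its character and cocharacter lattices, $R\supset R_+$ the roots, and $W$ the Weyl group. Choose fundamental weights $\varpi_i\in\Lambda$ and put $\rho=\sum\varpi_i$.

Let $P$ be the standard parabolic subgroup whose Levi factor has simple roots $\alpha_i$, $i\in I$, and Weyl group $W_P$. Let $R^P$ be the set of positive roots outside the Levi factor, and $D=|R^P|=\dim G/P$. Put $\CC=\sum_{i\notin I}\Z_{\ge0}\varpi_i$, and let $\CC^\circ\subset\CC$ consist of the weights with all coordinates positive.

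The K\"ahler variables are $z=(z_i)_{i\notin I}$. For $\xi\in\Lambda^\vee$ and $\nu=\sum\nu_i\varpi_i\in\CC$ we write
$$
z^\xi=\prod_{i\notin I} z_i^{\la\varpi_i,\xi\ra},\qquad z_\alpha=z^{\alpha^\vee},\qquad
\theta_\nu=\sum\nu_iz_i\frac{\partial}{\partial z_i},\qquad q^\nu z=(q^{\nu_i}z_i),\qquad q^\nu=(q^{\nu_i}).
$$
We also write $z^r=(z_i^r)$ for an integer $r$, and $u_\alpha=\la\alpha,u\ra$.

\subsection{}
With $\mathbb S=\operatorname{Sym}\Lambda_\Q$ we have $H^*_A(G/P;\Q)=\mathbb S\otimes_{\mathbb S^W}\mathbb S^{W_P}$, and
$$
\int f=\sum_{w\in W/W_P}w\Big(f\Big/\prod_{\alpha\in R^P}\alpha\Big).
$$
Let $H_u$ be the specialization of the first tensor factor at a point $u$. The class $\pt$ of the base point satisfies $\int\pt=1$ and $\nu\pt=\la\nu,u\ra\pt$.

Fix parameters $\gamma=(u,N)$, where $N=-\omega$. The operators $\sigma_i=s_i-N\alpha_i^{-1}(1-s_i)$ define an $\mathbb S^W$-linear action of $W$ on $\mathbb S$. Let $\sigma_\alpha$ be the image of the reflection $s_\alpha$. Fix integers $m_\alpha$, $\alpha\in R^P$, and consider the flat system on $H_u$
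\begin{equation}\label{qde}
\big(\theta_\nu+\la\nu,u\ra\big)\Phi=\Big(\nu-N\sum_{\alpha\in R^P}\la\nu,\alpha^\vee\ra\frac{z_\alpha}{1-z_\alpha}(\sigma_\alpha+m_\alpha)\Big)\Phi,\qquad\nu\in\CC .
\end{equation}
The $m_\alpha$ are only a normalization: they multiply solutions by $\prod(1-z_\alpha)^{Nm_\alpha}$.

For suitable $m_\alpha$, the operator on the right is quantum multiplication by the divisor $\nu$ on $T^*(G/P)$, conjugated by the Euler class $\prod_{R^P}(\alpha+\omega)$; see \cite{BMO11} and \cite[Theorem 1.2]{Su16}. One takes $m_\alpha=1$ for $G/B$, and $\sum m_\alpha=\min(k,n-k)$ for $\Gr(k,n)$. Our proofs do not use this interpretation, and we allow any integers $m_\alpha$.

Call $u$ \emph{nonresonant} if for each degree $d\ne0$ some operator $\la\nu,d\ra+\la\nu,u\ra-\nu$ is invertible on $H_u$. Dominant cocharacters are nonresonant, since $\nu$ has eigenvalues $\la w\nu,u\ra\le\la\nu,u\ra$. For nonresonant $u$ the system has a unique power series solution $\Phi_\gamma$ with $\Phi_\gamma(0)=\pt$.

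\begin{defn}
The \emph{vertex function} with insertion $f\in H_A^*(G/P;\Z)$ is $\V^f_\gamma(z)=\int f\,\Phi_\gamma(z)$. We omit $f$ when $f=1$.
\end{defn}

The function $\V(z;\omega)$ of the introduction is $\V_{(0,-\omega)}(z)$.

\begin{example}
For $T^*\PP^1$ with $m_\alpha=1$ we get $\V_\gamma={}_2F_1(-N,-N+u_\alpha;1+u_\alpha;z)$. For integers $0\le u_\alpha\le N$ this is
\begin{equation}\label{p1}
\V_\gamma(z)=\binom N{u_\alpha}^{-1}\sum_d\binom Nd\binom N{d+u_\alpha}z^d .
\end{equation}
\end{example}

Appendix \ref{app} identifies $\V_\gamma$ with the quasimap series for Grassmannians. We do not carry out this comparison for other partial flags.

\subsection{The $p$-adic approximations}
\begin{defn}
For $r\ge1$, a pair $(u,N)\in\Lambda^\vee\times\Z$ is an \emph{$r$-digit} if
$$
0\le u_\alpha\le N\le r-1-u_\alpha\qquad\text{for all }\alpha\in R_+ .
$$
Given a sequence $\gamma_0,\gamma_1,\dots$ of $p$-digits, put
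$$
\gamma=\sum_{i\ge0}\gamma_ip^i,\qquad \gamma[s]=\sum_{i<s}\gamma_ip^i,\qquad \T^f_{\gamma,s}=\V^f_{\gamma[s]} .
$$
We write $\gamma'$ for the sequence with its first term removed, and $\gamma^{(i)}$ for the $i$-th iterate of this operation.
\end{defn}

Note that $\gamma[s]$ is a $p^s$-digit and that $\T_{\gamma,0}=1$.

\section{The $q$-deformed equation}

\subsection{}
Let $\A=\Z[\Lambda][q^{\pm1},t^{\pm1}]$ and $(y;q)_k=\prod_{0\le j<k}(1-q^jy)$. Put
$$
\chi(g)=\sum_{w\in W}w\Big(g\Big/\prod_{\alpha\in R_+}(1-e^{-\alpha})\Big),\qquad \Theta_t=\prod_{\alpha\in R^P}(1-te^{-\alpha}).
$$
The ring $K=\Z[\Lambda]^{W_P}=K_G(G/P)$ is free over $\Z[\Lambda]^W$ of rank $n_P=|W/W_P|$ \cite{Ste75}. On $K$ the map $\chi$ is the Euler characteristic, and the pairing $\chi(gh)$ is perfect. Fix dual bases $b_j$ and $b_j^*$.

Elements of $K$ then become columns, and $\Z[\Lambda]^W$-linear operators become matrices. We regard their entries as functions of $x\in A$. We write $x^\lambda$ for the value of a character and $e^\lambda$ for the multiplication operator. Columns with arbitrary Laurent polynomial entries form $K_A(G/P)$. The classes $[w]$, $w\in W/W_P$, of the fixed points satisfy
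\begin{equation}\label{loc}
g[w]=(wg)(x)[w],\qquad \chi[w]=1,\qquad g=\sum_w\frac{(wg)(x)}{(w\Theta_1)(x)}\,[w]\qquad(g\in K).
\end{equation}
By the \emph{denominators} of a matrix series in $z$ we mean those of the entries of its coefficients, taken in the fraction field of the factorial ring $\A$.

\subsection{Macdonald polynomials}
The operators
\begin{equation}\label{DL}
T_i=t\,s_i+(t-1)(1-e^{\alpha_i})^{-1}(1-s_i)
\end{equation}
and $e^\lambda$ generate the extended affine Hecke algebra $\mathcal H$, which acts $\Z[\Lambda]^W$-linearly. Let $E_\mu$ and $\mathsf P_\mu$ be the monic nonsymmetric and symmetric Macdonald polynomials. Our conventions are those of \cite{RY11}, with $T_i$ multiplied by $t^{1/2}$. Write $\kappa_+$ for the dominant conjugate of a weight $\kappa$, and $A_c$ for the compact torus.

We use four standard facts \cite[Chapter 5]{Mac03}, \cite[Sections 2, 3]{RY11}, \cite{Che05}. In each of them $\mu\in\CC^\circ$.

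\smallskip\noindent
{\bf (E1)} $E_\mu$ is $W_P$-invariant, and $E_\mu-e^\mu$ is a combination of $e^\kappa$ with $\kappa_+<\mu$. For $0<q,t<1$ the Fourier coefficient of $e^\kappa$ in $E_\mu\Delta$ on $A_c$ vanishes unless $\kappa_+\ge\mu$. Here
$$
\Delta=\prod_{\alpha\in R_+}\frac{(e^\alpha;q)_\infty(qe^{-\alpha};q)_\infty}{(te^\alpha;q)_\infty(qte^{-\alpha};q)_\infty}.
$$

\smallskip\noindent
{\bf (E2)} Symmetrization and the Weyl-type formula give
$$
\mathsf P_\mu(q,t)=\chi\big(\Theta_tE_\mu(q,t)\big),\qquad \mathsf P_\mu(q,qt)=\chi\big(e^{-\rho}E_{\mu+\rho}(q,t)\big).
$$

\smallskip\noindent
{\bf (E3)} For $\nu\in\CC$ and for $\nu\in\rho+\CC$ we have $E_{\mu+\nu}=M_\nu(q^\mu)E_\mu$, where
\begin{equation}\label{M}
M_\nu(z)=e^\nu\prod_{(\alpha,m)}\Big(1+\frac{(1-t)\,y_{\alpha,m}}{1-y_{\alpha,m}}\,U_{\alpha,m}\Big),\qquad y_{\alpha,m}=z_\alpha q^mt^{h_\alpha}.
\end{equation}
The product is taken in a suitable order over $\alpha\in R_+$ and $0\le m<\la\nu,\alpha^\vee\ra$, omitting $m=0$ when $\alpha\notin R^P$. The $h_\alpha$ are positive integers. The element $U=U_{\alpha,m}\in\mathcal H$ satisfies $(U-1)(U+t^{-1})=0$, and at $t=1$ it becomes an affine reflection $e^{k\alpha}s_\alpha$.

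Formula \eqref{M} is the product of the intertwiners along a reduced word, with the leading term of each moved to the left. By the braid relations for intertwiners, for $\nu,\nu'\in\CC$ the operator $M_\nu(z)$ preserves $W_P$-invariants and $M_{\nu+\nu'}(z)=M_\nu(q^{\nu'}z)M_{\nu'}(z)$. For these $\nu$ only roots in $R^P$ occur. Thus $M_\nu$ has no denominators, and $M_\nu(0)=e^\nu$.

\smallskip\noindent
{\bf (E4)} Let $u\in\Lambda^\vee$ act on $\A$ by $\tau_ue^\lambda=q^{\la\lambda,u\ra}e^\lambda$. The double affine Hecke algebra $\mathbb H$ is generated by $\A$, the operators \eqref{DL} for all affine simple roots, and the length zero elements of $W\ltimes\Lambda^\vee$. It is spanned over $\A$ by products $T_wY^\xi$ with $w\in W$ and $\xi\in\Lambda^\vee$. Moreover $Y^\xi E_\mu=q^{-\la\mu,\xi\ra}t^kE_\mu$, with $k$ independent of $\mu$.

\subsection{The fundamental solution}
\begin{lem}\label{fund}
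There is a unique matrix series $\Psi(z)$ with $\Psi(0)=1$ and
\begin{equation}\label{qkz}
\Psi(q^\nu z)\,e^\nu=M_\nu(z)\Psi(z),\qquad \nu\in\CC .
\end{equation}
The denominators of $\Psi^{\pm1}$ are products of binomials $1-q^jx^\beta$ with $j>0$. For $0<q,t<1$, the matrices $\Psi^{\pm1}$ are holomorphic in $|z_i|<1$ and meromorphic in $x$, with poles only at the zeros of these binomials.
\end{lem}

\begin{proof}
Fix $\nu\in\CC^\circ$. The coefficient $\Psi_d$ is found from the earlier ones by inverting the map $X\mapsto q^{j}Xe^\nu-e^\nu X$, where $j=\la\nu,d\ra>0$. Its determinant is $\prod_{w,w'}(q^jx^{w\nu}-x^{w'\nu})$. For any $\nu'\in\CC$, the series $M_{\nu'}(z)^{-1}\Psi(q^{\nu'}z)e^{\nu'}$ solves the same equation and has the same constant term. So it equals $\Psi$, which gives \eqref{qkz} for $\nu'$.

For $0<q<1$ the inverse maps stay bounded as $j\to\infty$, so $\Psi$ converges near $z=0$. A factor of \eqref{M} has eigenvalues $(1-ty)/(1-y)$ and $(1-y/t)/(1-y)$, and $|y|<t$ in the unit polydisc. Hence $M_\nu$ is invertible there, and \eqref{qkz} continues $\Psi^{\pm1}$ to the polydisc.
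\end{proof}

Put $\Psi_w=\Psi[w]$. From now on $\Psi_1$ denotes the column attached to the base point $w=1$.

\begin{prop}\label{conn}
For $0<q,t<1$ and $\mu\in\CC^\circ$,
\begin{equation}\label{expan}
E_\mu=\sum_{w\in W/W_P}x^{w\mu}\,\cc_w\,\Psi_w(q^\mu),\qquad
\cc_w=\prod_{\alpha\in wR^P}\frac{(qtx^{-\alpha};q)_\infty}{(x^{-\alpha};q)_\infty}.
\end{equation}
\end{prop}

\begin{proof}
By (E3) and \eqref{qkz}, $c=e^{-\mu}\Psi(q^\mu)^{-1}E_\mu$ does not depend on $\mu$. It is a $W_P$-invariant meromorphic function on $A$, holomorphic near $A_c$. By \eqref{loc} it suffices to prove that $c\,\Delta_-=1$, where
$$
\Delta_-=\prod_{\alpha\in R^P}(qe^{-\alpha};q)_\infty/(qte^{-\alpha};q)_\infty .
$$
Fix $\nu\in\CC^\circ$. On $A_c$ the matrices $e^{\pm j\nu}$ grow at most polynomially in $j$, while $\Psi(q^{j\nu})-1=O(q^j)$. Hence $e^{-j\nu}E_{j\nu}\to c$ uniformly on $A_c$.

Choose $\xi\in\Lambda^\vee$ that vanishes on the Levi roots and is positive on $R^P$. Call $\la\beta,\xi\ra$ the level of a weight $\beta$. By (E1), all Fourier modes of $c-1$ have negative level. If $\beta$ has negative level and $j$ is large, then $(j\nu+\beta)_+\in j\nu+W_P\beta$ has smaller level than $j\nu$. So, again by (E1), $c\Delta$ has no modes of negative level.

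For generic $x\in A_c$ consider $g(y)=(c\Delta_-)(\xi(y)x)$. It is holomorphic in a neighborhood of $\{|y|\ge1\}$, and $g(\infty)=1$. It is also the quotient of $c\Delta$ by $\Delta/\Delta_-$. Both of these extend holomorphically to $|y|<1$, and the second has no zeros there. By Liouville's theorem $g=1$.
\end{proof}

\begin{lem}\label{indep}
Let $0<q,t<1$ and let $x\in A_c$ be very general. Below, all functions of $z$ are Laurent monomials times power series convergent near $0$, and $\mu$ runs over the elements of $\CC^\circ$ with large coordinates.
\begin{enumerate}
\item If $\sum_wx^{w\mu}f_w(q^\mu)=0$ for all $\mu$, then every $f_w=0$.
\item If a matrix $F(z)$ satisfies $F(q^\mu)E_\mu=0$ for all $\mu$, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that some $f_w\ne0$. The union of the supports of the $f_w$ has finitely many minimal elements. So for some $\nu\in\CC^\circ$ the function $\la\nu,d\ra$ attains its minimum on this union at a single point $d_0$. Taking $\mu=j\nu$ gives $\sum_wf_{w,d_0}x^{jw\nu}\to0$ as $j\to\infty$. The numbers $x^{w\nu}$ are distinct and have modulus one, so all $f_{w,d_0}=0$. This contradiction proves (1). Part (2) follows from (1) and \eqref{expan}, since the $\Psi_w$ form a basis.
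\end{proof}

\section{Shift operators}

\subsection{}
Let $\gamma=(u,N)\in\Lambda^\vee\times\Z_{\ge0}$ act on matrix entries by $x\mapsto q^ux$, $t\mapsto q^Nt$. Define a matrix series $S_\gamma(z)$ by
\begin{equation}\label{S}
S_\gamma\Psi_w=z^{w^{-1}u}\,\frac{\gamma(\cc_w)}{\cc_w}\,\gamma(\Psi_w),\qquad w\in W/W_P .
\end{equation}
The ratio $\gamma(\cc_w)/\cc_w$ is a rational function. The definition and \eqref{expan} give
\begin{equation}\label{cocycle}
S_{\gamma+\eta}=\eta(S_\gamma)S_\eta,\qquad \gamma(E_\mu)=S_\gamma(q^\mu)E_\mu .
\end{equation}
In the second identity $\gamma$ acts on the entries of the column $E_\mu$.

The next statement is the key step. It says that all the poles of $\Psi$ cancel in $S_\gamma$.

\begin{prop}\label{shift}
Suppose that $N\ge|u_\alpha|$ for all $\alpha\in R$, and put
$$
D_\gamma=\prod_{\alpha\in R}(qtx^{-\alpha};q)_{N-u_\alpha}.
$$
Then $D_\gamma S_\gamma$ has no denominators.
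\end{prop}

\begin{proof}
By \eqref{S} and Lemma \ref{fund}, the denominators of $D_\gamma S_\gamma$ are free of $t$. So it suffices to show that every irreducible factor of a denominator of $S_\gamma$ involves $t$. By \eqref{cocycle} we need only treat $\gamma=(0,1)$ and $\gamma=(u,0)$, with $u$ arbitrary.

\smallskip
\emph{The shift of $t$.} Write $S=S_{(0,1)}$. By \eqref{S},
$$
S=\Psi(z;qt)\,\Theta_{qt}^{-1}\,\Psi(z;t)^{-1}.
$$
Hence its denominators are products of binomials $1-q^jx^\beta$ with $j>0$, and $1-qtx^\alpha$. Every irreducible factor of these involves $q$.

For a second formula, compute $\mathsf P_{\mu+\nu}(q,qt)$ in the two ways given by (E2), and use (E3) and \eqref{cocycle}. Lemma \ref{indep} turns the result into the identity of rows
\begin{equation}\label{rows}
\chi\circ\Theta_{qt}M_\nu(z;qt)\,S(z)=\chi\circ e^{-\rho}M_{\nu+\rho}(z;t),\qquad\nu\in\CC .
\end{equation}
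The denominators on the right are products of binomials $1-q^mt^h$ with $m,h>0$, which come from the Levi roots.

Fix $\nu_0\in\CC^\circ$ and take $\nu=j\nu_0$ for $0\le j<n_P$. Then \eqref{rows} reads $L(z)S(z)=L'(z)$, where the square matrix $L$ has no denominators and
$$
\det L(0)=\det\big(\chi(e^{j\nu_0}b_i)\big)\prod_{w\in W/W_P}(w\Theta_{qt})(x).
$$
The first factor is free of $q$. It is nonzero, because the $n_P$ weights $w\nu_0$ are distinct. Therefore every irreducible factor of a denominator of $S$ involves $t$ or is free of $q$. The first formula excludes the second possibility.

\smallskip
\emph{The shift of $x$.} Let $\A'$ be obtained from $\A$ by inverting all $1-tq^je^\alpha$, where $j\in\Z$ and $\alpha\in R$. The affine reflections and divided differences preserve $\A'$, so $\A'\mathbb H$ is a ring. For an affine simple root $a_i$, formula \eqref{DL} gives
$$
(1-e^{a_i})^{-1}(1-s_i)=(te^{a_i}-1)^{-1}(T_i-t).
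$$
Hence $\A'\mathbb H$ contains all the $s_i$ and all Demazure operators. In particular it contains $\tau_u$ and $\chi$.

The entries of the column $E_\mu$ are $E^j_\mu=\chi(b_j^*E_\mu)$. Using (E4), write $\tau_u\circ\chi\circ b_j^*$ as an $\A'$-combination of the $T_wY^\xi$, and apply it to $E_\mu$. Each $Y^\xi$ acts by a monomial in $q^\mu$ and $t$, and $T_wE_\mu=\sum_iT_w(b_i)E_\mu^i$. We obtain a matrix $F(z)$ over $\A'[z^{\pm1}]$ such that $\tau_uE_\mu^j=\sum_iF_{ji}(q^\mu)E^i_\mu$ for all $\mu\in\CC^\circ$. By \eqref{cocycle} and Lemma \ref{indep}, $S_{(u,0)}=F$. Every irreducible element inverted in $\A'$ involves $t$.
\end{proof}

\subsection{}
Suppose that $0\le u_\alpha\le N$ for all $\alpha\in R_+$. Then
$$
\cc_1/\gamma(\cc_1)=\prod_{\alpha\in R^P}(qtx^{-\alpha};q)_{N-u_\alpha}\,(q^{-u_\alpha}x^{-\alpha};q)_{u_\alpha}
$$
lies in $\A$. Putting $\Sigma_\gamma=z^{-u}S_\gamma\,\cc_1/\gamma(\cc_1)$, we conclude that
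\begin{equation}\label{Sigma}
\gamma(\Psi_1)=\Sigma_\gamma\Psi_1,\qquad\text{and } D_\gamma\Sigma_\gamma\text{ has no denominators.}
\end{equation}

\section{Factorization at roots of unity}

\subsection{}
The column $\Psi_1$ is determined by
\begin{equation}\label{col}
x^\nu\Psi_1(q^\nu z)=M_\nu(z)\Psi_1(z),\qquad\Psi_1(0)=[1].
\end{equation}
For $\nu\in\CC^\circ$ this recursion divides only by the binomials $q^jx^\nu-x^{w\nu}$ with $j>0$. They remain nonzero at $x=q^u$ when $u$ is a dominant cocharacter. For such $u$, an integer $N\ge0$ and $\hat f\in K_A(G/P)$, define
$$
\widehat\Phi_\gamma(z,q)=\prod_{\alpha\in R^P}(z_\alpha;q)_N^{m_\alpha}\cdot\Psi_1(z)\Big|_{x=q^u,\ t=q^N},\qquad
\widehat\V^{\hat f}_\gamma(z,q)=\chi\big(\hat f\,\widehat\Phi_\gamma\big).
$$
The coefficients lie in $\Z[q^{\pm1}]$ with the cyclotomic polynomials inverted.

Let $\zeta$ be a primitive $r$-th root of unity, $r\ge1$. We have
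$$
(y;\zeta)_{N_0+rN_1}=(y;\zeta)_{N_0}(1-y^r)^{N_1}.
$$
So in the next two proofs we may, and do, assume that all $m_\alpha=0$.

\begin{prop}\label{confl}
Let $\ch\hat f=f+(\text{terms of higher degree})$, where $f$ has complex degree $j$. Then $(q^r-1)^{-j}\,\widehat\V^{\hat f}_{r\gamma}(z,q)$ is regular at $q=\zeta$, with value $\V^f_\gamma(z^r)$. In particular, $\widehat\Phi_{r\gamma}$ is regular at $q=\zeta$, and
$$
\widehat\Phi_{r\gamma}(z,\zeta)=\V_\gamma(z^r)\,[1]\big|_{x=1}.
$$
\end{prop}

\begin{proof}
Put $q=\zeta\exp(\delta/r)$, so that $x=\exp(\delta u)$ and $t=\exp(\delta N)$. Apply the rescaled Chern character $\ch_\delta:e^\lambda\mapsto\exp(\delta\lambda)$, with values in the cohomology of $G/B$ specialized at $u$. Modulo $\delta$, the operator $e^\lambda$ becomes $1$ and $T_i$ becomes $\sigma_i$. Hence $U_{\alpha,m}$ becomes $\sigma_\alpha$.

Now use \eqref{M} and the identity $\sum_{m=0}^{r-1}\zeta^my/(1-\zeta^my)=ry^r/(1-y^r)$. They give
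$$
M_{r\nu}(z)=1+r\delta\Big(\nu-N\sum_{\alpha\in R^P}\la\nu,\alpha^\vee\ra\frac{z_\alpha^r}{1-z_\alpha^r}\,\sigma_\alpha\Big)+O(\delta^2).
$$
Consider \eqref{col} for $r\nu$, with $\nu\in\CC^\circ$, as an equation for $\phi=\delta^{-D}\ch_\delta\widehat\Phi_{r\gamma}$. The constant term of $\phi$ is $\pt+O(\delta)$. After division by $\delta$, the equation expresses
$$
\big(\la\nu,d\ra+r\la\nu,u\ra-r\nu+O(\delta)\big)\phi_d
$$
through earlier coefficients, by means of operators regular in $\delta$. For $d\ne0$ the operator in brackets is invertible at $\delta=0$. So $\phi$ is regular at $\delta=0$. Its value there satisfies \eqref{qde} written in the variables $z^r$, and by uniqueness it equals $\Phi_\gamma(z^r)$.

By Riemann--Roch,
$$
\chi(\hat f\widehat\Phi_{r\gamma})=\int\ch_\delta(\hat f)\,\phi\,\big(1+O(\delta)\big).
$$
Since $\ch_\delta\hat f=\delta^j(f+O(\delta))$ and $q^r-1=\delta+O(\delta^2)$, the first claim follows. For the second, take $j=0$ and $\hat f=b_i^*$. Then $f$ is the rank of $b_i^*$, which is the $i$-th entry of $[1]$ at $x=1$.
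\end{proof}

\begin{thm}\label{lucas}
Let $\gamma_0$ be an $r$-digit, and let $\gamma_1=(u_1,N_1)$ with $u_1$ a dominant cocharacter and $N_1\in\Z_{\ge0}$. Then $\widehat\Phi_{\gamma_0+r\gamma_1}$ is regular at $q=\zeta$, and for every $\hat f$
\begin{equation}\label{fact}
\widehat\V^{\hat f}_{\gamma_0+r\gamma_1}(z,\zeta)=\widehat\V^{\hat f}_{\gamma_0}(z,\zeta)\,\V_{\gamma_1}(z^r).
\end{equation}
\end{thm}

\begin{proof}
Write $\gamma_0=(u_0,N_0)$. At $(x,t,q)=(1,1,\zeta)$ the polynomial $D_{\gamma_0}$ equals $\prod_{\alpha\in R}(\zeta;\zeta)_{N_0-\la\alpha,u_0\ra}$. This is nonzero, since $0\le N_0-\la\alpha,u_0\ra<r$ for all $\alpha\in R$. So $\Sigma_{\gamma_0}$ is regular at this point. Let $\Sigma(z)$ be its value there.

Specialize \eqref{Sigma} to $x=q^{ru_1}$, $t=q^{rN_1}$, and let $q\to\zeta$. Proposition \ref{confl} gives regularity, together with
$$
\widehat\Phi_{\gamma_0+r\gamma_1}(z,\zeta)=\V_{\gamma_1}(z^r)\,\Sigma(z)[1].
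$$
The case $\gamma_1=0$ shows that $\Sigma(z)[1]=\widehat\Phi_{\gamma_0}(z,\zeta)$. Finally, at $q=\zeta$ the class $\hat f$ is evaluated at $x=\zeta^{u_0}$ on both sides of \eqref{fact}.
\end{proof}

For $T^*\PP^1$, in view of \eqref{p1}, this is a relative of the $q$-Lucas theorem for Gaussian binomial coefficients.

\section{Dwork-type congruences}

\subsection{}
Fix a prime $p$ and a sequence $\gamma$ of $p$-digits. Put $\widehat\T^{\hat f}_{\gamma,s}=\widehat\V^{\hat f}_{\gamma[s]}$. Let $\mathcal O$ be $\Z[q^{\pm1}]$ with the cyclotomic polynomials of all orders other than $1,p,p^2,\dots$ inverted. Evaluation at $q=1$ maps $\mathcal O$ to $\Z_{(p)}$.

\begin{thm}\label{qmain}
We have $\widehat\T^{\hat f}_{\gamma,s}\in\mathcal O[[z]]$, and for $s\ge1$
\begin{equation}\label{qcong}
\frac{\widehat\T^{\hat f}_{\gamma,s+1}(z,q)}{\widehat\T_{\gamma',s}(z^p,q^p)}\equiv
\frac{\widehat\T^{\hat f}_{\gamma,s}(z,q)}{\widehat\T_{\gamma',s-1}(z^p,q^p)}\pmod{[p^s]_q}.
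\end{equation}
\end{thm}

\begin{proof}
For each $j\ge0$, the pair $\gamma[s]$ is the sum of a $p^j$-digit and $p^j$ times a pair as in Theorem \ref{lucas}. So there are no poles at roots of unity of order $p^j$, and the coefficients lie in $\mathcal O$.

Let $\zeta$ have order $p^j$, where $1\le j\le s$. With $\eta=\gamma^{(j)}[s-j]$ we have
$$
\gamma[s]=\gamma[j]+p^j\eta,\qquad\gamma'[s-1]=\gamma'[j-1]+p^{j-1}\eta .
$$
Apply \eqref{fact} at $\zeta$ to the numerator on the right of \eqref{qcong}, and at $\zeta^p$ to the denominator. Both acquire the factor $\V_\eta(z^{p^j})$, which cancels. So at $q=\zeta$ the right side equals
$$
\widehat\T^{\hat f}_{\gamma,j}(z,\zeta)\big/\widehat\T_{\gamma',j-1}(z^p,\zeta^p).
$$
The same argument with $s+1$ gives the same value for the left side. The difference therefore vanishes at all roots of the monic separable polynomial $[p^s]_q$.
\end{proof}

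\begin{thm}\label{main}
Let $f\in H_A^*(G/P;\Z)$.
\begin{enumerate}
\item $\T^f_{\gamma,s}\in\Z_{(p)}[[z]]$. If all digits have $u=0$, then $\T^f_{\gamma,s}\in\Z[[z]]$.
\item For $s\ge1$,
\begin{equation}\label{cong}
\frac{\T^f_{\gamma,s+1}(z)}{\T_{\gamma',s}(z^p)}\equiv\frac{\T^f_{\gamma,s}(z)}{\T_{\gamma',s-1}(z^p)}\pmod{p^s}.
\end{equation}
\item If all $m_\alpha\ge1$, then $\T^f_{\gamma,s}$ is a polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
The class $f$ is a combination of Schubert classes whose coefficients are integer polynomials in $u$. Since $\gamma[s+1]\equiv\gamma[s]$ modulo $p^s$, we may assume that $f$ is a Schubert class, of degree $j$ say. Let $\hat f$ be the structure sheaf of the Schubert variety. By Proposition \ref{confl} with $r=1$, the series $(q-1)^{-j}\widehat\T^{\hat f}_{\gamma,s}$ lies in $\mathcal O[[z]]$ and equals $\T^f_{\gamma,s}$ at $q=1$.

This proves $p$-integrality. A pair $(0,N)$ with $N\ge0$ is a finite sum $\sum\gamma_ip^i$ of $p$-digits for every prime $p$, so (1) follows.

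The difference of the two sides of \eqref{qcong} is divisible by both $(q-1)^j$ and $[p^s]_q$. These polynomials are monic and coprime over $\Q$, so the difference is divisible by their product. Dividing by $(q-1)^j$ and setting $q=1$ gives (2).

For (3), write $\gamma[s]=(u,N)$. At $t=1$ we have $\Psi=1$. Specializing \eqref{Sigma} to $x=t=1$ shows that $\prod_{\alpha\in R}(q;q)_{N-u_\alpha}\cdot\widehat\Phi_{\gamma[s]}$ has coefficients in $\Z[q^{\pm1}]$. Hence $\prod_{\alpha\in R}(N-u_\alpha)!\cdot\T^f_{\gamma,s}$ has integer coefficients. By Parseval's identity it is now enough to show that $\Phi=\Phi_{\gamma[s]}$ is bounded in the complex polydisc $|z_i|<1$.

The system \eqref{qde} is Fuchsian at the origin, and the divisors $z_\alpha=1$ miss the polydisc. So $\Phi$ is holomorphic there. On the specialized cohomology of $G/B$, choose a Hermitian form invariant under the finite group generated by the $\sigma_i$. The operators $\sigma_\alpha+m_\alpha$ are then self-adjoint and nonnegative. Also $\operatorname{Re}\big(y/(1-y)\big)\ge-1/2$ for $|y|<1$.

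Take $\nu=\sum_{i\notin I}\varpi_i$ in \eqref{qde}. Along every ray $z=\lambda z_0$ with $0<\lambda<1$ and $z_0$ in the closed polydisc, we get
$$
\lambda\frac{d}{d\lambda}\|\Phi\|^2\le C\|\Phi\|^2 ,
$$
with $C$ independent of $z_0$. Integrating from $\lambda=1/2$ bounds $\Phi$.
\end{proof}

\subsection{Convergence and analytic continuation}
\begin{cor}\label{limit}
As $s\to\infty$, the series $\T^f_{\gamma,s}$ converge coefficientwise in $\Z_p$. The limit is $\int f\Phi$ for a solution $\Phi$ of \eqref{qde} with parameter $\gamma$ and $\Phi(0)=\pt$. It is therefore $\V^f_\gamma$ when $u$ is nonresonant, in particular when $u=0$. Denoting the limit by $\V_\gamma^f$ in all cases, we have modulo $p^s$
$$
\frac{\V^f_\gamma(z)}{\V_{\gamma'}(z^p)}\equiv\frac{\T^f_{\gamma,s}(z)}{\T_{\gamma',s-1}(z^p)},\qquad
\V_\gamma(z)\equiv\prod_{i\ge0}\frac{\T_{\gamma^{(i)},s}(z^{p^i})}{\T_{\gamma^{(i+1)},s-1}(z^{p^{i+1}})} .
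$$
\end{cor}

\begin{proof}
Let $F^f_{\gamma,s}$ be the right side of \eqref{cong}. It converges to a series $F^f_\gamma$, and $F_\gamma^f\equiv F^f_{\gamma,s}$ modulo $p^s$. By telescoping,
\begin{equation}\label{tele}
\T^f_{\gamma,s}(z)=F^f_{\gamma,s}(z)\prod_{0<i<s}F_{\gamma^{(i)},s-i}(z^{p^i}).
\end{equation}
A given coefficient involves a bounded number of factors. So the limit exists and equals $F_\gamma^f(z)\prod_{i>0}F_{\gamma^{(i)}}(z^{p^i})$, which gives both congruences. The system \eqref{qde} depends polynomially on $\gamma$, so we may pass to the limit in it.
\end{proof}

\begin{cor}
Suppose that the approximations are polynomials. Let $\mathfrak D$ be the set of points $z$ with coordinates in $\Z_p$ such that $|\T_{\gamma^{(i)},1}(z)|_p=1$ for all $i\ge1$. Then the rational functions $F^f_{\gamma,s}$ converge uniformly on $\mathfrak D$.
\end{cor}

\begin{proof}
By \eqref{tele} and \eqref{cong}, $\T_{\gamma',s-1}(z^p)\equiv\prod_{0<i<s}\T_{\gamma^{(i)},1}(z^{p^i})$ modulo $p$. So the denominators are units on $\mathfrak D$. After clearing them, \eqref{cong} is a congruence of polynomials.
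\end{proof}

\section{Sharpness}\label{s:sharp}

\subsection{The modulus}
For $T^*\PP^{n-1}$ and $u=0$, the coefficient of $z$ in $F_{\gamma,s}$ is $(-N[s])^n$, by Proposition \ref{grass}. Suppose that $p$ divides neither $n$ nor any digit of $N$. Then the coefficients of $z$ on the two sides of \eqref{cong} differ by a number of valuation exactly $s$. So the modulus cannot be raised for any $p$ or $s$.

\subsection{The digits}
For $T^*\PP^1$, let $0<u_\alpha\le N_0<p\le N_0+u_\alpha$. By \eqref{p1} and Lucas' theorem, the coefficient of $z^{p-u_\alpha}$ in $\V_{(u,N_0+p)}$ is a $p$-adic unit. In $\V_{(u,N_0)}(z)\V_{(0,1)}(z^p)$ this coefficient is zero. Thus the upper bound in the definition of a digit is sharp in rank one. We do not claim that the digit condition is necessary in higher rank.

\subsection{Other quiver varieties}
Take the $A_2$ quiver with dimension and framing vectors both equal to $(1,1)$, and zero framing parameters. Consider the fixed point at which the arrows $W_1\to V_1\to V_2$ are nonzero. These two arrows and the arrow $W_2\to V_2$ contribute one factor each to the localization formula of \cite{Oko17}. At $\omega=-N$, after a monomial change of variables, the vertex function is
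$$
\V_N=\sum_{a,b\ge0}\binom Na\binom Nb\binom N{a+b}z_1^az_2^b .
$$
The coefficient of $z_1^{p-1}z_2$ is $-1$ modulo $p$ in $\V_{2p-1}(z)$, and it is $0$ in $\V_{p-1}(z)\V_1(z^p)$. So for this Nakajima variety \eqref{cong} fails at $s=1$, for every $p$.

\appendix
\section{The Grassmannian}\label{app}

Here $(y)_d=\Gamma(y+d)/\Gamma(y)$, and $u=(u_1,\dots,u_n)$.

\begin{prop}\label{grass}
Let $G/P=\Gr(k,n)$, $\sum m_\alpha=k$ and $\omega=-N$. Then, coefficientwise as rational functions of $u$ and $\omega$,
\begin{equation}\label{gr}
\V_\gamma(z)=\sum_{d_1,\dots,d_k\ge0}z^{|d|}\prod_{a,b=1}^k\frac{(1+u_a-u_b)_{d_a-d_b}}{(\omega+u_a-u_b)_{d_a-d_b}}\ \prod_{a=1}^k\prod_{j=1}^n\frac{(\omega+u_a-u_j)_{d_a}}{(1+u_a-u_j)_{d_a}} .
\end{equation}
\end{prop}

This is the vertex function of \cite[Section 2]{SV23}, with $\epsilon=1$, $\hbar=\omega$ and $u$ replaced by $-u$. For $N\in\Z_{\ge0}$ the terms with some $d_a>N$ vanish, so $\V_\gamma$ is a polynomial.

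\begin{proof}
It suffices to treat $N\in\Z_{\ge0}$. Put $t=q^{N+1}$ and $\mu=m\varpi_k$. In $k$ variables $\mathsf P_\mu(y)=(y_1\cdots y_k)^m$. The Cauchy identity and orthogonality \cite[VI.4, VI.9]{Mac95} therefore give
$$
\operatorname{CT}_y\ \frac{\prod_{a\ne b}(y_a/y_b;q)_{N+1}}{(y_1\cdots y_k)^m\prod_{a,j}(x_jy_a;q)_{N+1}}=C\,\beta(q^m)\,\mathsf P_\mu(x),\qquad
\beta(z)=\prod_{i=1}^k(qzt^{i-1};q)_N .
$$
Here $C\ne0$ is independent of $m$, and the left side is expanded at $y=0$. We used that the Cauchy coefficient $\prod_i(t^i;q)_m/(qt^{i-1};q)_m$ is a constant multiple of $\beta(q^m)$.

Expand $\prod_j(x_jy_a;q)_{N+1}^{-1}$ in partial fractions. For large $m$ the left side becomes a sum over the poles $y_a^{-1}=q^{d_a}x_{j_a}$, with $0\le d_a\le N$. Terms with $j_a=j_b$ for some $a\ne b$ vanish. The terms with $\{j_a\}=\{1,\dots,k\}$ add up to a nonzero multiple of $x^\mu Q(q^m)$, with a factor independent of $m$, where
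$$
Q(z)=\sum_{0\le d_a\le N}z^{|d|}\prod_{a\ne b}\frac{(q^{d_b-d_a}x_b/x_a;q)_{N+1}}{(x_b/x_a;q)_{N+1}}\prod_{a,j}\frac{(q^Nx_j/x_a;q^{-1})_{d_a}}{(q^{-1}x_j/x_a;q^{-1})_{d_a}} .
$$
Compare this with (E2) and \eqref{expan}, using Lemma \ref{indep}(1), and normalize the constant terms. The result is
$$
Q(z)=\beta(z)\,\chi\big(\Theta_t\Psi_1(z;t)\big)\big/\Theta_t(x),\qquad t=q^{N+1}.
$$

Now let $t$ be generic and consider the row $\ell(z;t)=\chi\circ\Theta_{qt}S_{(0,1)}(z)$. By \eqref{rows}, its denominators are products of binomials $1-q^mt^h$. By Proposition \ref{shift}, they divide $\prod_\alpha(1-qtx^\alpha)$. So $\ell$ has no denominators. By \eqref{S},
$$
Q(z)=\beta(z)\,\ell(z;q^N)\,\Psi_1(z;q^N).
$$
Put $x=q^u$, with $u$ an integral dominant point whose coordinates are far apart, and let $q\to1$. Using $(y)_{-d}=(-1)^d/(1-y)_d$, we see that $Q$ tends to the right side of \eqref{gr}. Since $\beta\to(1-z)^{kN}$, Proposition \ref{confl} shows that the right side of the last display tends to $g(z)\V_\gamma(z)$. Here $g$ is the value of $\ell(z)[1]$ at $x=t=q=1$, which does not depend on $\gamma$. The case $N=0$ gives $g=1$. The points $u$ that we used are Zariski dense, so \eqref{gr} follows.
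\end{proof}

\begin{thebibliography}{Kor26b}

\bibitem[BMO11]{BMO11} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem[Che05]{Che05} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge Univ. Press, 2005.

\bibitem[Dwo69]{Dwo69} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES 37 (1969).

\bibitem[EV24]{EV24} P. Etingof, A. Varchenko, \emph{$p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[KaS25]{KaS25} P. Kartik, A. Smirnov, \emph{Dwork congruences via $q$-deformation}, arXiv:2505.04039.

\bibitem[Kor26a]{Kor26a} P. Koroteev, \emph{Calogero--Moser polynomial approximations and Dwork congruences for complete flags}, arXiv:2611.02417.

\bibitem[Kor26b]{Kor26b} P. Koroteev, \emph{Bethe cycles, Frobenius identities, and quantum/classical duality}, arXiv:2610.36975.

\bibitem[KoS24]{KoS24} P. Koroteev, A. Smirnov, \emph{On the quantum K-theory of quiver varieties at roots of unity}, arXiv:2412.19383.

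\bibitem[Mac95]{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Mac03]{Mac03} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Univ. Press, 2003.

\bibitem[Oko17]{Oko17} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. 24, 2017.

\bibitem[Opd89]{Opd89} E. Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. 98 (1989).

\bibitem[RY11]{RY11} A. Ram, M. Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. 226 (2011); arXiv:0803.1146.

\bibitem[SV23]{SV23} A. Smirnov, A. Varchenko, \emph{The $p$-adic approximations of vertex functions via $3D$-mirror symmetry}, arXiv:2302.03092.

\bibitem[Ste75]{Ste75} R. Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).

\bibitem[Su16]{Su16} C. Su, \emph{Equivariant quantum cohomology of cotangent bundle of $G/P$}, Adv. Math. 289 (2016); arXiv:1501.07513.

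\bibitem[Var26]{Var26} A. Varchenko, \emph{Root-of-unity limits of trigonometric qKZ connections}, arXiv:2611.26375.

\end{thebibliography}

\end{document}
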